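# A short proof that Levine's hat game gets strictly harder with each player

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the optimal success probability in Levine's hat problem is strictly decreasing in the number of players. Apart from conditioning, it uses one fact: any $k+1$ vectors in $\mathbb F_2^k$ are linearly dependent.

## 1. The theorem and its history

Each of $t$ players wears a stack of $n$ hats. Every hat is black or white with probability $1/2$, independently of the others. Each player sees every stack except her own. Following a strategy agreed in advance, the players simultaneously point to one hat each in their own stacks. They win if they all point to black hats.

Let $p(t,n)$ be the largest possible winning probability. It is nondecreasing in $n$, since extra hats can be ignored, so $p(t)=\lim_{n\to\infty}p(t,n)$ exists.

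**Theorem.** *For every $t\ge1$ we have $p(t+1)<p(t)$.*

**Previous work.** The theorem was proved by Friedgut, Kalai and Kindler [5], and is the main theorem of Alon, Friedgut, Kalai and Kindler [1]. It was proved independently by Buhler, Freiling, Graham, Kariv, Roche, Tiefenbruck, Van Alten and Yeroshkin [3]. These are the two proofs recorded in the recent account [2], and I know of no other. It is also known that $0.35\le p(2)\le 81/224$ [3], and that $p(t)=\Omega(1/\log t)$, a bound attributed to Winkler. Levine's conjecture that $p(t)\to0$ remains open as far as I know, and is not addressed here.

**What is new.** The contribution is the proof in Section 2. The proof in [1] constructs a large family of disjoint "blockers", which are small sets of configurations meeting the winning set of every strategy. We instead allow each player to name several hats. A player can then be removed by one linear dependence, at the price of making the others name more hats. The argument quotes no outside result and works for every $n$.

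Sections 3 and 4 are not needed for the theorem. Section 3 gives a second argument, in which Ramsey's theorem replaces the induction. Section 4 compares the proof with earlier work and shows that it also improves the explicit gap obtained in [1].

## 2. The proof

**Lemma.** *For all integers $s\ge0$ and $k\ge1$ there is a constant $c(s,k)>0$ such that the following holds for every $n$. Suppose that $s$ players are dealt independent uniform vectors in $\mathbb F_2^n$. Each names at most $k$ coordinates of her own vector, as a function of the other players' vectors. Then, with probability at least $c(s,k)$, all the named coordinates are $0$.*

*Proof.* We use induction on $s$, for all $k$ at once, starting from $c(0,k)=1$.

Let $s\ge1$, and let $x=(x_1,\dots,x_{s-1})$ be the vectors of the first $s-1$ players. Independently of $x$, deal the last player's vector as follows. Draw independent uniform vectors $v_0,\dots,v_k\in\mathbb F_2^n$. List their $m=2^{k+1}-1$ nonempty subset sums as $y_1,\dots,y_m$, keeping any repetitions. Then draw $r\in\{1,\dots,m\}$ uniformly and give her $y_r$. Each $y_j$ is uniform, so this deal has the correct distribution.

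Fix $v_0,\dots,v_k$. Reveal first $x$ and then $r$.

1. Let each of the first $s-1$ players name every coordinate that she would name for at least one value of $r$. She now names at most $km$ coordinates, and they depend only on the vectors in $x$ other than her own. By induction, with probability at least $c(s-1,km)$ over $x$, all these coordinates are $0$. For such an $x$, the first $s-1$ players name only zeros whatever $r$ is.

2. Once $x$ is known, so are the coordinates named by the last player. The restrictions of $v_0,\dots,v_k$ to these coordinates are $k+1$ vectors in a space of dimension at most $k$, so they are linearly dependent. Hence some $y_j$ is $0$ on all her named coordinates. With probability $1/m$ we have $r=j$.

So we may take $c(s,k)=c(s-1,km)/m$. $\square$

*Proof of the Theorem.* Fix $n$ and an optimal strategy for $t+1$ players. Write the stacks as vectors in $\mathbb F_2^n$, letting $0$ mean black for the first $t$ players and white for the last player. By the Lemma with $k=1$,
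$$
\Pr[\text{the first $t$ players point to black and the last to white}]\ \ge\ c(t+1,1).
$$
For each fixed value of the last stack, the first $t$ players are following a strategy for the $t$-player game. Therefore
$$
\Pr[\text{the first $t$ players point to black}]\ \le\ p(t,n).
$$
The winning probability is the second probability minus the first, so
$$
p(t+1,n)\le p(t,n)-c(t+1,1).
$$
Since $c(t+1,1)$ is positive and independent of $n$, letting $n\to\infty$ finishes the proof. $\square$

## 3. A second argument, by Ramsey's theorem

The theorem uses only the case $k=1$ of the Lemma. That case also follows from the observation that three bits with sum $0$ in $\mathbb F_2$ cannot all equal $1$.

Let $s\ge1$. By Ramsey's theorem [6], there is an $N=N(s)$ such that, whenever the $2s$-element subsets of $\{1,\dots,N\}$ are coloured with $s$ colours, some $(2s+1)$-element set has all its $2s$-element subsets of one colour.

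Draw independent uniform vectors $z_1,\dots,z_N\in\mathbb F_2^n$. For a set $A=\{a_1<\dots<a_{2s}\}\subseteq\{1,\dots,N\}$, let $D_A$ be the deal that gives player $i$ the vector $z_{a_{2i-1}}+z_{a_{2i}}$. Each $D_A$ is uniform on $(\mathbb F_2^n)^s$. Call a deal *good* if every player names a $0$.

We claim that, for every value of $z_1,\dots,z_N$, some $D_A$ is good. If not, colour each $A$ by the first player who names a $1$ in $D_A$. Take $b_1<\dots<b_{2s+1}$ whose $2s$-element subsets all have the same colour $i$, and put $(u,v,w)=(b_{2i-1},b_{2i},b_{2i+1})$.

Deleting $u$, $v$ or $w$ gives three deals that differ only in the vector of player $i$. She therefore names the same coordinate in all three, and it equals $1$ each time. But her three vectors are
$$
z_v+z_w,\qquad z_u+z_w,\qquad z_u+z_v,
$$
and their sum is zero. This contradiction proves the claim.

By the union bound, a uniform deal is good with probability at least $1/\binom{N}{2s}$, which does not depend on $n$. $\square$

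## 4. Comparison and credit

**What has been removed.** The proof in [1, Sections 2 and 3] has five steps.

| Step in [1] | Counterpart in Section 2 |
|---|---|
| Express $p(t+1,n)$ as a maximum, over partitions, of an expected maximum over winning sets | Fix the last stack |
| Convert a family of disjoint blockers of equal size into a loss of probability | Subtract two probabilities |
| Build $\binom{2k}{k}$ stacks from a random partition of the positions into $2k$ parts | Take the subset sums of $k+1$ random vectors |
| Pack many such families disjointly by a random greedy process, tracking the measure covered | Not needed |
| Show that the product of a blocker with such a family is a blocker | Apply the induction hypothesis with $km$ in place of $k$ |

**What is borrowed.** Dealing a stack from a short random list is the "hint" method of [3]. It goes back to the bound $p(2)\le3/8$, which [3] says was probably first found by Alon. Lists containing a stack that is black on any $k$ given positions, with sizes growing from one player to the next, are central to [1, 5]. The argument of Section 3 is in the spirit of Shelah's cube lemma [7]; see [4] for the connection between that lemma and hypergraph colourings.

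I did not have access to the many-player argument of [3] (Theorem 11 there, as cited in [2]), so the step-by-step comparison is with [1] only.

**The size of the gap.** For $t\ge2$, the bound in [1] is
$$
p(t)-p(t+1)\ \ge\ \frac{\beta_t}{k_t\,2^{k_t}},
$$
where $k_1=2$, $\beta_1=1$, and
$$
k_{i+1}=k_i\binom{2k_i}{k_i},\qquad \beta_{i+1}=\frac{\beta_i}{2\binom{2k_i}{k_i}}.
$$

A small change to Section 2 improves this bound. In the proof of the Lemma, let $v_0$ be the all-ones vector, and omit from the list the sum consisting of $v_0$ alone. Every remaining sum is still uniform. We may assume that the last player names at least one coordinate, and then the omitted sum cannot be the one that vanishes in step 2. So the proof works with $m=2^{k+1}-2$. Unrolling the recursion gives, for all $t,n\ge1$,
$$
p(t,n)-p(t+1,n)\ \ge\ \frac1{K_{t+1}},\qquad\text{where } K_0=1,\quad K_{i+1}=K_i\,(2^{K_i+1}-2).
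$$

We have $K_1=k_1$, and $2^{k+1}-2\le\binom{2k}{k}$ for all $k\ge1$. Hence $K_t\le k_t$, and so $K_{t+1}<2k_t2^{k_t}$. Since $\beta_t\le1/12$ for $t\ge2$, our gap is larger for every $t\ge2$. At $t=2$, for example, it is $1/98280$ rather than $1/589824$. Both bounds are reciprocals of tower-type functions of $t$.

## References

[1] N. Alon, E. Friedgut, G. Kalai and G. Kindler, *The success probability in Levine's hat problem, and independent sets in graphs*, SIAM J. Discrete Math. (2023); arXiv:2208.06858.

[2] C. Bouquet, S. Chikhi, T. Charles, Y. Zhou and E. Wang, *An analytical framework for the Levine hats problem: new strategies, bounds and generalizations*, arXiv:2508.01737.

[3] J. Buhler, C. Freiling, R. Graham, J. Kariv, J. R. Roche, M. Tiefenbruck, C. Van Alten and D. Yeroshkin, *On Levine's notorious hat puzzle*, Integers 21A (2021), A8; arXiv:1407.4711.

[4] D. Conlon, J. Fox, C. Lee and B. Sudakov, *On the grid Ramsey problem and related questions*, arXiv:1405.6587.

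[5] E. Friedgut, G. Kalai and G. Kindler, *The success probability in Lionel Levine's hat problem is strictly decreasing with the number of players, and this is related to interesting questions regarding Hamming powers of Kneser graphs and independent sets in random subgraphs*, arXiv:2103.01541.

[6] F. P. Ramsey, *On a problem of formal logic*, Proc. London Math. Soc. (2) 30 (1930), 264–286.

[7] S. Shelah, *Primitive recursive bounds for van der Waerden numbers*, J. Amer. Math. Soc. 1 (1988), 683–697.
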